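\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Entropy of Close-Packed Rods in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that tilings of the cubic lattice by $1\times1\times k$ rods have
entropy at least $ck^{-3/2}$ per site. This disproves the conjecture of Dhar
and Rajesh that the entropy is asymptotic to $k^{-2}\log k$, as it is in the
plane. In dimension $d\geq 3$ the same construction gives a lower bound of
order $k^{-d/(d-1)}$.
\end{abstract}

\section{Introduction}

Let $d,k\geq 2$ be integers. A {\em rod} is a set of $k$ consecutive sites on
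an axis-parallel line of $\Z^d$, and a {\em tiling} of a set of sites is a
partition of it into rods. We write $\tau_d(n,k)$ for the number of tilings of
a cube of side $nk$. The {\em entropy per site} is
\begin{equation}\label{def}
S_d(k)=\lim_{n\to\infty}\frac{\log\tau_d(n,k)}{(nk)^d}
      =\sup_{n\geq 1}\frac{\log\tau_d(n,k)}{(nk)^d}.
\end{equation}
(Logarithms are natural. The limit exists and equals the supremum because
$\tau_d(N,k)\geq\tau_d(n,k)^{\lfloor N/n\rfloor^d}$.)
Dhar and Rajesh \cite[Eq.~(1)]{DR} conjectured that for long rods the entropy is
``super-universal,'' in the following sense.

\begin{conj}\label{DRC}
For every $d\geq 2$,
\[
\lim_{k\to\infty}\frac{k^2S_d(k)}{\log k}=1 .
\]
\end{conj}

For $k=2$ a tiling is a perfect matching, and $S_2(2)$ was computed by Kasteleyn
\cite{Kas} and by Temperley and Fisher \cite{TF}. For general $k$, Gagunashvili
and Priezzhev \cite{GP} obtained the upper bound
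$S_2(k)\leq k^{-2}(\log k+O(1))$. Dhar and Rajesh gave an asymptotically matching
lower bound, which establishes the case $d=2$ of Conjecture \ref{DRC}.

In higher dimensions one has
\begin{equation}\label{known}
(1-o(1))\frac{\log k}{k^2}\leq S_d(k)\leq\frac{\log d}{k}.
\end{equation}
The lower bound comes from tiling parallel planes independently. For the upper
bound, expose the rods one at a time: the lexicographically first uncovered site
is the first site of its rod, so there are at most $d$ choices for each rod.
Conjecture \ref{DRC} says that stacks of planar tilings account for essentially
all of the entropy. The evidence offered in \cite{DR} is a perturbative expansion
around such stacks, together with the layering seen in simulations of dense rods
on the cubic lattice \cite{VDR}. We know of no published improvement in the order
of the lower bound in \eqref{known}.

\medskip
Our main concern is the physical dimension $d=3$, where the conjecture turns out
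to be wrong by a power of $k$.

\begin{thm}\label{three}
There is a constant $c>0$ such that $S_3(k)\geq ck^{-3/2}$ for all $k\geq 2$.
\end{thm}

\noindent
(In particular, for $k$ large and fixed, the proportion of tilings of a cube that
are stacks of planar tilings is exponentially small in the volume.)

Theorem \ref{three} follows from a statement about finite cubes that holds in
every dimension above two.

\begin{thm}\label{main}
For each $d\geq 3$ there is a constant $C$ such that, for all $k\geq 2$ and
$n\geq Ck^{1/(d-1)}$,
\[
\tau_d(n,k)\geq 2^{k^d}.
\]
\end{thm}

\noindent
Taking $n=\lceil Ck^{1/(d-1)}\rceil$ in \eqref{def} gives
\begin{equation}\label{lower}
S_d(k)\geq n^{-d}\log 2\geq c_d\,k^{-d/(d-1)}
\end{equation}
for some $c_d>0$, and for $d=3$ this is Theorem \ref{three}. So Conjecture
\ref{DRC} holds only for $d=2$. Note also that as $d\to\infty$ the exponent in
\eqref{lower} approaches that of the upper bound in \eqref{known}.

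\medskip
The proof encodes $k^d$ arbitrary bits in a tiling. A bundle of $k^{d-1}$
parallel rods can store information in the positions of its rod ends, and it can
turn a corner without losing this information if the ends form a monotone
surface. However, monotonicity confines the bundle to the directions of one
orthant, so it cannot close up. We get around this by letting about $dk$ bundles
exchange slices with one another, in a way that reverses the slopes of their
surfaces. The exchange can be done in a box of side $O(k^{1/(d-1)})$ rod lengths.
The only outside ingredient is the standard use of K\H{o}nig's edge-coloring
theorem to route permutations on a product (see \cite{ACG,BA}), which we recall
where it is needed.

Section \ref{Proof} contains the proof of Theorem \ref{main}, and Section
\ref{Conj} suggests a replacement for Conjecture \ref{DRC}.

\section{Proof of Theorem \ref{main}}\label{Proof}

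Fix $d\geq 3$; implied constants depend only on $d$. Set
\[
m=d-1,\qquad p=\lceil (dk)^{1/m}\rceil,\qquad \C=\{0,1,\ldots,d(k-1)\},
\]
so that $|\C|\leq p^m$. Let $K=\{0,\ldots,k-1\}$ and $Q=K^d$. For $u\in\Z^d$, the
{\em cell} $u$ is the set $ku+Q$. Any union of cells can be tiled.

A {\em type} is a vector $\eps\in\{\pm1\}^d$. For $r\in Q$ put
\[
\ell_\eps(r)=\sum_{i:\,\eps_i=1}r_i+\sum_{i:\,\eps_i=-1}(k-1-r_i)\in\C .
\]
The information to be encoded is a function $\xi:Q\to\{0,1\}$. Given $\xi$, define
\[
D^\eps_c=\{r\in Q:\ \ell_\eps(r)-\xi(r)<c\}\qquad(c\in\C).
\]
For any one type these sets determine $\xi$, since
\begin{equation}\label{decode}
\xi(r)=1\iff r\in D^\eps_{\ell_\eps(r)} .
\end{equation}
Moreover $\ell_\eps-\xi$ is nondecreasing in each direction $\eps_ie_i$, where
$e_1,\ldots,e_d$ is the standard basis. Therefore
\begin{equation}\label{mono}
\text{$D^\eps_c$ meets each line of $Q$ with direction $\eps_ie_i$ in an initial segment.}
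\end{equation}
It follows that for $v=\eps_ie_i$ and any $u\in\Z^d$, the set
\begin{equation}\label{link}
\big(ku+(Q\setminus D^\eps_c)\big)\ \cup\ \big(k(u+v)+D^\eps_c\big)
\end{equation}
is a disjoint union of $k^{d-1}$ rods parallel to $v$.

When we appeal to symmetry we mean permutations of the coordinates, the
reflections $x_i\mapsto k-1-x_i$, and translations by $k\Z^d$. These preserve rods
and cells. They carry the sets $D^\eps_c$ to sets of the same form, with the same
$c$ and with $\eps$ and $\xi$ transformed accordingly.

\medskip
Most of the work goes into the next lemma. It says that bundles traveling in
direction $e_d$ can reverse all their other signs within a small box.

\begin{lemma}\label{reverse}
There are positive integers $w,T=O(p)$, depending only on $d$ and $k$, with
$w\geq 2p$, for which the following holds. Let $\xi$ be arbitrary, and let
$A:\C\to(2\Z\cap[-2p,2p])^m$ be injective. Let $\eps$ be a type with $\eps_d=1$,
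and obtain $\eps^*$ from $\eps$ by reversing the first $m$ signs. From the union
of the cells in $[-w,w]^m\times[0,T]$ remove, for each $c\in\C$, the copy of
$D^\eps_c$ in the cell $(A(c),0)$ and the copy of $Q\setminus D^{\eps^*}_c$ in the
cell $(A(c),T)$. Then the remaining set can be tiled.
\end{lemma}

We first show that this implies the theorem. Write points of $\Z^d$ as
$(u_1,u',u_d)$ with $u'\in\Z^{d-2}$. Choose distinct points $(a(c),b(c))$,
$c\in\C$, of $\{0,2,\ldots,2p-2\}^m$, where $a(c)$ is the first coordinate. With
$\rho=w+T+1$, let
\[
\Gamma_c=\{u:\ u'=b(c),\ \max(|u_1|,|u_d|)=\rho+a(c)\}.
\]
These are disjoint square cycles of cells. We orient each of them so that its
sides have directions $e_d,e_1,-e_d,-e_1$, starting with the side on which
$u_1=-\rho-a(c)$. Let
\[
B_0=[-\rho-w,-\rho+w]\times[-w,w]^{d-2}\times[0,T],
\]
and let $B_1,B_2,B_3$ be the successive images of $B_0$ under the quarter turn
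$(u_1,u',u_d)\mapsto(u_d,u',-u_1)$. Since $\rho-w>T$, these four boxes of cells
are disjoint. Each $\Gamma_c$ passes straight through them in order, meeting each
in $T+1$ cells, and its corners lie outside them.

An {\em arc} is the part of a cycle $\Gamma_c$ from its last cell in one box to
its first cell in the next, inclusive. We assign types to the arcs as follows,
the middle sign standing for all of $\eps_2,\ldots,\eps_{d-1}$.
\[
\begin{array}{c|c|c}
\text{arc}&\text{directions of steps}&\text{type}\\ \hline
B_0\text{ to }B_1& e_d,\ e_1&(+,+,+)\\
B_1\text{ to }B_2& e_1,\ -e_d&(+,-,-)\\
B_2\text{ to }B_3& -e_d,\ -e_1&(-,+,-)\\
B_3\text{ to }B_0& -e_1,\ e_d&(-,-,+)
\end{array}
\]
Every step $u\to u+v$ of an arc of type $\eps$ has $v=\eps_ie_i$ for some $i$. For
each such step of $\Gamma_c$ we place the rods that make up \eqref{link}. These
rods are disjoint. Along a given arc they cover the interior cells completely,
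the copy of $Q\setminus D^\eps_c$ in the first cell, and the copy of $D^\eps_c$ in
the last cell.

At each box, the entering and leaving types both have the sign of the direction
of travel in that coordinate, and they are opposite in all other coordinates. So
by Lemma \ref{reverse} and symmetry, the uncovered part of each box can be tiled.
What is left of the cube of cells $[-\rho-w,\rho+w]^d$ is a union of whole cells,
and we tile these arbitrarily.

Thus each $\xi$ gives a tiling of one fixed cube, which has $O(p)$ cells on a
side. In the corner cell where $\Gamma_c$ turns from $e_d$ to $e_1$, the sites
covered by rods parallel to $e_d$ form the copy of $D_c^{(+,+,+)}$. By
\eqref{decode} the tiling determines $\xi$, so we have $2^{k^d}$ distinct tilings.
Since $\tau_d(n,k)$ is nondecreasing in $n$, Theorem \ref{main} follows.\qed

\mn{\em Remark.}
In the proof of Lemma \ref{reverse}, the label $c$ of a bundle is written with $m$
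digits in base $p$, one for each direction transverse to $e_d$. Reversing a sign
requires slices to move between bundles whose labels differ by as much as $k-1$.
The slices move independently within their own hyperplanes, which takes care of
$m-1$ digits. They cannot move independently in the remaining direction, but
consecutive slices of one bundle can do so together, and this is enough to change
the leading digit. For $d=3$ it is this last step that reduces the distances
involved from $k$ cells to about $\sqrt k$.

\bigskip
For the proof of Lemma \ref{reverse} we regard $e_d$ as vertical and build the
tiling from the bottom up. As in the transfer-matrix method (e.g.\
\cite[Section III]{DR}), we record only the upper surface. A {\em base cell} is a
set $ku+K^m\subseteq\Z^m$, and a {\em row} is a set of $k$ collinear sites of a
base cell, parallel to an axis. Let $W$ be the union of the base cells in
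$[-w,w]^m$. We will choose $w$ at the end, large enough that everything below
takes place in $W$.

A {\em profile} is a function $f:W\to\{0,\ldots,k\}$. For profiles $f,g$ and
$T\geq 1$ let
\[
R_T(f,g)=\{(x,z)\in W\times\Z:\ f(x)\leq z<Tk+g(x)\},
\]
and write $f\to g$ if $R_1(f,g)$ can be tiled. If $f_0\to f_1\to\cdots\to f_T$,
then $R_T(f_0,f_T)$ can be tiled, since it is the disjoint union of the sets
$R_1(f_t,f_{t+1})+tke_d$. We use two kinds of steps.

\mn(a) If $f\equiv g\pmod k$, then $f\to g$, using vertical rods only.

\mn(b) Let $I$ be a row parallel to a vector $v\in\{\pm e_1,\ldots,\pm e_m\}$, and
let $t\geq 1$. Suppose $f$ is nonincreasing along $I$ in direction $v$, and
vanishes on $I+kv,\ldots,I+tkv$. To {\em slide} $I$ is to transfer its values to
$I+tkv$, leaving zeros on $I$. The {\em track} of the slide is
$I\cup(I+kv)\cup\cdots\cup(I+tkv)$. If $g$ is obtained from $f$ by any number of
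slides with disjoint tracks, then $f\to g$.

\medskip
To check (b), note that above a site in no track, $R_1(f,g)$ is a single vertical
rod. Now consider one track. For each $x\in I$, place a vertical rod above $x+tkv$
at heights $f(x),\ldots,f(x)+k-1$. The remaining sites above the track have
heights in $K$, and those at height $z$ lie above
\[
\{x\in I: f(x)\leq z\}\ \cup\ \bigcup_{0<j<t}(I+jkv)\ \cup\
\{x+tkv:\ x\in I,\ f(x)>z\}.
\]
By monotonicity the first set is a final segment of $I$, and the last is the
translate of the complementary initial segment. So the union consists of $tk$
consecutive sites and is tiled by $t$ rods. This proves (b).

\medskip
From now on we read the values of profiles modulo $k$. A row may then be slid in
direction $v$, across rows that are zero, whenever its values have
representatives in $\{0,\ldots,k\}$ that are nonincreasing in that direction. A
{\em round} is a set of such slides with disjoint tracks. Using (a) to choose
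representatives before each round and again at the end, we have:
\begin{equation}\label{rounds}
\text{if $N$ rounds take $f$ to $g$, then $R_T(f,g)$ can be tiled for all $T>2N$.}
\end{equation}

For a type $\eps$ with $\eps_d=1$, define the {\em block}
$h^\eps_c:K^m\to\{0,\ldots,k\}$ by
\[
D^\eps_c=\{(x,z)\in Q:\ z<h^\eps_c(x)\}.
\]
By \eqref{mono} this is well defined and nonincreasing in each direction
$\eps_ie_i$, $i\leq m$. So a block placed in a base cell can be slid as a whole in
any of these directions, through empty base cells. For an injection
$A:\C\to\Z^m$, let $f(\eps,A)$ be the profile that has the block $h^\eps_c$ in the
base cell $A(c)$ for each $c$, and is zero elsewhere.

The set in Lemma \ref{reverse} is $R_T(f(\eps,A),f(\eps^*,A))$ together with some
whole cells of the top layer. In view of \eqref{rounds}, it is enough to show that
\begin{equation}\label{goal}
\text{$f(\eps,A)$ can be taken to $f(\eps^*,A)$ in $O(p)$ rounds,}
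\end{equation}
using only base cells with coordinates $O(p)$.

\medskip
We need a routing lemma. In it, tokens occupy distinct points of $\Z^q$. In one
round any number of them may move, each along a segment in a positive coordinate
direction, provided these segments are disjoint and contain no other tokens.

\begin{lemma}\label{route}
Let $2\leq q\leq m$, let $L$ be a positive integer, and put
$G=(2\Z\cap[-L,L])^q$. Suppose $s\in(2\Z)^q$ has all coordinates at least $8qL$.
Then tokens at distinct points of $G$ can be taken to any prescribed distinct
points of $G+s$ in $O(\|s\|_\infty)$ rounds.
\end{lemma}

\begin{proof}
Choose a permutation $\pi$ of $G$ such that a token at $u$ is to go to $\pi(u)+s$.

Suppose first that $\pi$ changes only the $i$th coordinate, and fix $j\neq i$.
Move the token at $u$ by $e_j$, then by $(\pi(u)_i-u_i+2L+2)e_i$, and then by $e_j$
again. It arrives at $\pi(u)+(2L+2)e_i+2e_j$, which is outside $G$. Its middle move
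is along a line with odd $j$th coordinate, where there are no resting tokens. We
may therefore move one token from each line of $G$ parallel to $e_i$
simultaneously. In $O(L)$ rounds this realizes $\pi$, up to translation by
$(2L+2)e_i+2e_j$.

Any permutation of $G$ is a product of $2q-1$ permutations of this kind, changing
the coordinates $q,\ldots,2,1,2,\ldots,q$ in turn. To see this, write
$G=G'\times J$, with $J$ the last factor. Form a bipartite multigraph on two copies
of $G'$ by joining the projections of $u$ and $\pi(u)$, for each $u\in G$. It is
$|J|$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with color
set $J$. First change the last coordinate of each $u$ to the color of its edge.
Next, within each copy of $G'$, take every point to its required projection, using
induction on $q$. Then correct the last coordinate.

So in $O(L)$ rounds we realize $\pi$ up to translation by an even vector with
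coordinates at most $(2q-1)(2L+2)\leq 8qL$. We complete the translation to $s$ by
moving all tokens together, one unit per round. This is allowed because their
positions are congruent modulo $2$.
\end{proof}

\noindent
Since tokens move only in positive directions, they never leave the smallest box
containing $G$ and $G+s$.

\medskip
The next lemma reverses a single sign.

\begin{lemma}\label{one}
Let $\eps=(1,\ldots,1)$, and obtain $\eta$ from $\eps$ by reversing the $m$th sign.
There are injections $A_0,A_1:\C\to(2\Z)^m$, independent of $\xi$, such that
$f(\eps,A_0)$ can be taken to $f(\eta,A_1)$ in $O(p)$ rounds. All base cells
involved have coordinates $O(p)$.
\end{lemma}

\begin{proof}
For $y\in K$, {\em slice} $y$ of a block is its restriction to
$\{x\in K^m:x_m=y\}$. For either type, a slice can be slid on its own in the
directions $e_1,\ldots,e_{m-1}$. Slice $y$ of $h^\eps_c$ describes the set
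\begin{equation}\label{slice}
\Big\{r\in Q:\ r_m=y,\ \sum_{i\neq m}r_i-\xi(r)<t\Big\}
\end{equation}
with $t=c-y$, and slice $y$ of $h^\eta_{c'}$ describes this set with
$t=c'-(k-1-y)$.

Call a slice {\em essential} if $0\leq t\leq m(k-1)$. For any other slice the set
\eqref{slice} is empty or full, so the slice is zero modulo $k$ and may be ignored.
For each block, the essential slices correspond to an interval of values of $y$.
If $0\leq t\leq m(k-1)$, then both $t+y$ and $t+k-1-y$ belong to $\C$. So the two
types have the same essential slices, and our task is to transfer each essential
slice $(c,y)$ from the old block $c$ to the new block
\begin{equation}\label{cprime}
c'=c+k-1-2y .
\end{equation}

Let $P=p^{m-1}$. For $c\in\C$ let $j(c)=\lfloor c/P\rfloor\in\{0,\ldots,p-1\}$ be
the leading digit of $c$ in base $p$. Let $\lambda(c)\in\{0,2,\ldots,2p-2\}^{m-1}$
be twice the vector of the other $m-1$ digits. With
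$s=(16dp,\ldots,16dp)\in\Z^{m-1}$, set
\[
A_0(c)=(\lambda(c),\,2j(c)-2p),\qquad A_1(c)=(\lambda(c)+s,\,2j(c)-2p).
\]
We call the last coordinate of a base cell its {\em level}. The {\em station} of an
essential slice $(c,y)$ is
\[
\sigma=j(c)+j(c')\in\{0,\ldots,2p-2\}.
\]
Three facts follow from \eqref{cprime}.
\begin{itemize}
\item[(i)] For fixed $c$, the station is nonincreasing in $y$.
\item[(ii)] For fixed $c'$, the station is nondecreasing in $y$.
\item[(iii)] Slices with the same $y$ and the same station have the same $j(c)$ and
the same $j(c')$. Consequently their values of $\lambda(c)$ are distinct, as are
their values of $\lambda(c')$.
\end{itemize}
(For (iii), note that when $y$ is fixed, both $j(c)$ and $j(c')$ are nondecreasing
in $c$.) The transfer has three phases.

\mn{\em Unloading.}
Repeat the following pair of rounds $4p$ times. First slide what remains of every
block by one base cell in direction $e_m$. Then, from each block, slide the slices
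whose station is the block's current level by one base cell in direction $e_1$.

We check that these are legal rounds. By (i), the essential slices remaining in a
block always correspond to an interval of values of $y$. Represent the zeros before
this interval by $k$ and those after it by $0$. Then every row parallel to $e_m$ is
nonincreasing, as required. Blocks with the same $\lambda(c)$ stay at least two
levels apart, and unloaded slices lie in base cells with odd first coordinate. So
the tracks in the first round are disjoint and clear. In the second round each
slice arrives at a vacant place, by (iii).

Every block starts at a negative level and ends at level at least $2p$, so it is
emptied. Each essential slice $(c,y)$ now lies in the hyperplane $x_m=k\sigma+y$,
in the base cell $(\lambda(c)+e_1,\sigma)$. The rest of the profile is zero.

\mn{\em Sorting.}
Next we move each slice within its hyperplane, from position $\lambda(c)+e_1$ to
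position $\lambda(c')+s-e_1$. Different hyperplanes do not interfere, so they can
be treated simultaneously.

If $d=3$, then $\lambda(c)=2(c-pj(c))$. By (iii), the difference
\[
\lambda(c')-\lambda(c)=2(k-1-2y)-2p\,(j(c')-j(c))
\]
is the same for all slices in a given hyperplane, and its absolute value is less
than $2p$. So these slices must all move by the same positive distance, which is
$O(p)$. They are at least two base cells apart, and we move them together, one base
cell per round.

If $d\geq 4$, we apply Lemma \ref{route} with the slices as tokens, taking $q=m-1$,
$L=2p$ and the shift $s-2e_1$. The targets are distinct by (iii), and again $O(p)$
rounds suffice.

\mn{\em Loading.}
For each $c'\in\C$, regard the base cell $(\lambda(c')+s,\,2j(c')+2p)$ as holding an
empty block with label $c'$. Repeat the following pair of rounds $4p$ times. First
slide every block by one base cell in direction $-e_m$. Then slide into each block,
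by one base cell in direction $e_1$, the slices destined for it whose station is its
current level.

By (ii), the slices already loaded into the block $c'$ correspond to an interval of
values of $y$. They are slices of $h^\eta_{c'}$, which is nonincreasing in direction
$-e_m$. So the block can be slid in that direction, the zeros at larger $y$ being
represented by $k$ and those at smaller $y$ by $0$. The tracks are disjoint and clear
for the same reasons as in the first phase, and each loaded slice enters a place in
its block that is still vacant.

Each block passes all the stations. So the block with label $c'$ ends as
$h^\eta_{c'}$, in the base cell $A_1(c')$.
\end{proof}

It remains to deduce \eqref{goal}. By symmetry we may assume
$\eps=(-1,\ldots,-1,1)$. For $0\leq i\leq m$, let $\eps^i$ be $\eps$ with its first
$i$ signs reversed, so that $\eps^0=\eps$ and $\eps^m=\eps^*$. By Lemma \ref{one} and
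symmetry, for $1\leq i\leq m$ there are injections $A^i_0,A^i_1$ such that $O(p)$
rounds take $f(\eps^{i-1},A_0^i)$ to $f(\eps^i,A^i_1)$. The same is true after
translating both injections by a common vector. Put $A^0_1=A^{m+1}_0=A$, and choose
$L=O(p)$ so that all these injections take values in $(2\Z\cap[-L,L])^m$.

Now let $0\leq i\leq m$, and suppose $s^i\in(2\Z)^m$ has coordinates $O(p)$ and
satisfies
\begin{equation}\label{shift}
\eps^i_js^i_j\geq 8mL\qquad(1\leq j\leq m).
\end{equation}
Then Lemma \ref{route}, suitably reflected and with whole blocks as tokens, takes
$f(\eps^i,A^i_1)$ to $f(\eps^i,A^{i+1}_0+s^i)$ in $O(p)$ rounds. Alternating the two
lemmas, we pass from $f(\eps,A)$ to $f(\eps^*,A+s^0+\cdots+s^m)$. We choose
\begin{align*}
s^0&=-8m^2L\,(1,\ldots,1),\\
s^i&=8mL\,(\eps^i_1,\ldots,\eps^i_m)\qquad(0<i<m),\\
s^m&=-(s^0+\cdots+s^{m-1}).
\end{align*}
These vectors sum to zero. They satisfy \eqref{shift}, since every coordinate of
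$s^m$ is at least $8m^2L-8m(m-1)L=8mL$.

Altogether we have used $O(p)$ rounds and only base cells with coordinates $O(p)$,
with bounds independent of $\xi$, $A$ and $\eps$. This proves \eqref{goal}. Taking
$w$ and $T$ to be sufficiently large multiples of $p$ gives Lemma \ref{reverse}.\qed

\section{A conjecture}\label{Conj}

Theorem \ref{main} disposes of Conjecture \ref{DRC}, but it does not determine the
order of $S_d(k)$. In three dimensions the bounds are now
\[
ck^{-3/2}\leq S_3(k)\leq k^{-1}\log 3 ,
\]
and we suspect that the lower one has the right exponent.

\begin{conj}\label{new}
For each fixed $d\geq 2$, we have $S_d(k)=k^{-d/(d-1)+o(1)}$ as $k\to\infty$.
\end{conj}

\noindent
This holds for $d=2$ by \cite{DR,GP}, and for $d\geq 3$ the lower bound is
\eqref{lower}.

Our reason for expecting the upper bound is only heuristic. If $\eta\neq\pm\eps$,
then a level set of $\ell_\eps$ and a level set of $\ell_\eta$ share at most $k^{d-2}$
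points. So a bundle carrying about $k^{d-1}$ bits must distribute them among about $k$
bundles when it changes type. That many parallel bundles need a cross-section about
$k^{1/(d-1)}$ cells wide, which suggests that each bit should cost at least that many
rods. Of course a general tiling need not be organized into bundles, and we do not
know how to prove even that $S_3(k)=o(1/k)$.

\end{document}
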